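\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\sprec}{\prec\prec}
\newcommand{\sima}{\stackrel{\scriptscriptstyle\rm A}{\sim}}

\begin{document}

\title{Entropy Meters without Reversible Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lieb and Yngvason proved that a system which cannot be scaled has an
additive and essentially unique entropy, provided its states can be compared
with the help of a normal system, the `entropy meter'. Their proof rests on
the construction of a reversible process between system and meter for every
state. We give a shorter proof of the whole theorem that needs no such
process. It also applies to meters for which these processes do not exist,
and it shows that the stability axiom matters only for states of equal
entropy.
\end{abstract}

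\section{Introduction}

In the approach of Lieb and Yngvason to the second law
\cite{LY99,LY13,LY14}, which has a forerunner in the book of Giles \cite{G},
entropy is an additive function that encodes the relation $\prec$ of
{\it adiabatic accessibility}. The construction in \cite{LY99} requires
scaled copies of the system. Theorem 1 of \cite{LY14} removes this
requirement: one scalable system, used as a meter, supplies the entropy of
the others. Our purpose is to simplify the proof of that theorem.

The meter assigns to a state $X$ a supremum $S_-(X)$ and an infimum
$S_+(X)$. The main work in \cite{LY14} is to show that both are
{\it attained}. One takes an approximating sequence of meter states,
compensates the error of each term exactly by a small scaled copy of the
meter, and passes to the limit with the stability axiom. Comparability then
turns the maximizer and the minimizer into a reversible process between
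system and meter. The entropy property, the independence of the reference
states, additivity and uniqueness are deduced from this process in four
separate arguments. The construction for scalable systems also goes through
attainment; see \cite{LY99} and the review \cite{Y}.

Here we dispense with attainment. The theorem is derived from the single
implication
\[
S(A)<S(B)\quad\Longrightarrow\quad A \text{ strictly precedes } B ,
\]
proved at once for all compound systems, with $S$ the sum over the
components. A strict inequality leaves room for error, so approximate
readings of the meter are enough to prove it. Its contrapositive says that
$S$ is monotone. Applied to a compound that contains a small copy of the
meter, it gives exactly the premise of the stability axiom, and this settles
the case $S(A)=S(B)$. The independence of the reference states is a special
case of uniqueness.

Several ingredients are borrowed. The setting and the definition of $S_\pm$
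come from \cite{LY14}. So do the use of connectedness in our Step 1, the
device of adding and cancelling reference states in Step 2, and the two-sided
bound in Step 4 (compare Proposition 1 there), although in \cite{LY14} all
three are applied to the maximizer and minimizer. For a single system, the
fact that $S_+(X)<S_-(Y)$ implies $X\prec Y$ is stated by Weilenmann, Kr\"amer
Gabriel, Faist and Renner \cite[Section 2]{W}, and in the language of cost
and yield by Kr\"amer and del Rio \cite{KR}; both trace it to \cite{LY13}.
Fritz \cite{F} discusses related representation theorems for ordered monoids
and their connection with utility theory. What we add is the observation that
the strict criterion, once extended to compounds containing the meter, gives
the entire theorem. No result of these papers is used in the proof.

\section{Adiabatic Accessibility and Normal Systems}

We recall the framework of \cite{LY14}. There is a state space $\Gamma_0$,
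the meter, with scaled copies $\lambda\Gamma_0$ for $\lambda>0$. There are
also state spaces $\Gamma,\Gamma_1,\Gamma_2,\dots$, the systems to be
measured, for which no scaling is defined. By a {\it product space} we mean a
product of one or more of all these spaces, repetitions being allowed. The
order and grouping of the factors are immaterial.

The relation $A\prec B$ says that an adiabatic process leads from $A$ to $B$.
We use it only for states of the same product space. If $A\prec B$, we write
$A\sima B$ when $B\prec A$ holds as well, and $A\sprec B$ when it fails. With
the labels of \cite{LY14}, the assumptions on states of product spaces are
the following.
\begin{itemize}
\item {\it (A1), (A2) The relation $\prec$ is reflexive and transitive.}
\item {\it (A3) Consistency: $A\prec B$ and $C\prec D$ together imply
$(A,C)\prec(B,D)$.}
\item {\it (A6) Stability: Let $P,Q\in\Gamma_0$. If
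$(A,\varepsilon P)\prec(B,\varepsilon Q)$ for arbitrarily small
$\varepsilon>0$, then $A\prec B$.}
\item {\it Cancellation: $(A,C)\prec(B,C)$ implies $A\prec B$.}
\end{itemize}
By (A1), (A3) and cancellation, a common component $C$ can be added or
removed without affecting $\prec$ in either direction, and hence without
affecting $\sprec$. By (A2), a chain of relations $\prec$ with one strict
link is strict.

A real function $F$ on a product space is {\it monotone} if $A\prec B$
implies $F(A)\leq F(B)$. It is an {\it entropy} if the converse holds too.

The meter is a {\bf normal system}. We need only the following part of the
definition: a function $S$ is given on $\Gamma_0$ such that
\begin{itemize}
\item {\it (N1) $S(\lambda_1Z_1,\dots,\lambda_kZ_k)=\sum_j\lambda_jS(Z_j)$ is
an entropy on each space
$\lambda_1\Gamma_0\times\dots\times\lambda_k\Gamma_0$.}
\item {\it (N2) The range $S(\Gamma_0)$ is an interval.}
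\end{itemize}
As in \cite{LY14}, the meter has two states $P,Q$ with $S(P)<S(Q)$, which we
fix.\footnote{Nothing is lost by this. If $S$ were constant on $\Gamma_0$,
then (B1) below and cancellation would make all states of $\Gamma$
equivalent, and Theorem \ref{main} would hold with a constant entropy.}

\section{The Entropy of Non-extensive Systems}

Choose reference states $R\in\Gamma$ (called $X_1$ in \cite{LY14}) and
$Z_0\in\Gamma_0$. For $X\in\Gamma$ and $Z',Z''\in\Gamma_0$ we say that
\begin{align}
S(Z')\ \text{is a {\it lower reading} of $X$}\quad&\text{if}\quad
(R,Z')\prec(X,Z_0),\label{lower}\\
S(Z'')\ \text{is an {\it upper reading} of $X$}\quad&\text{if}\quad
(X,Z_0)\prec(R,Z'').\label{upper}
\end{align}
A pair of reference states is always required to satisfy
\begin{itemize}
\item {\it (B1) Each $X\in\Gamma$ has a lower reading and an upper reading.}
\end{itemize}
Let $S_-(X)$ be the supremum of the lower readings of $X$, and $S_+(X)$ the
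infimum of its upper readings. The same definitions are made for every
$\Gamma_i$, $i\geq1$, each with its own pair of reference states.

\begin{thm}[Lieb and Yngvason]\label{main}
Suppose that the assumptions above hold, together with
\begin{itemize}
\item (B2) Comparability: If $A$ and $B$ belong to the same product of
unscaled spaces, then $A\prec B$ or $B\prec A$.
\end{itemize}
Then the following statements are true.
\begin{itemize}
\item[(a)] On each system $S_-$ and $S_+$ are finite and equal. Call their
common value $S$.
\item[(b)] For a state $A$ of any product space, let $S(A)$ be the sum of the
values of $S$ on its components. This function is an entropy. In particular,
$S$ is an entropy on $\Gamma$, and it is additive on $\Gamma\times\Gamma$, on
$\Gamma\times\Gamma_0$ and on $\Gamma_1\times\dots\times\Gamma_n$.
\item[(c)] If $\tilde S(X)+S(Z)$ is an entropy on $\Gamma\times\Gamma_0$,
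then $\tilde S-S$ is constant on $\Gamma$. A different pair of reference
states only shifts $S$ by a constant, and the unit of $S$ is fixed by that of
the meter.
\end{itemize}
\end{thm}

\begin{proof}
{\it STEP 1:} Relations \eqref{lower} and \eqref{upper} give
$(R,Z')\prec(R,Z'')$, so $S(Z')\leq S(Z'')$ by cancellation and (N1). With
(B1) it follows that $S_-(X)\leq S_+(X)$ and that both lie in the interval
$S(\Gamma_0)$. A number strictly between them would be a value $S(Z)$ that is
neither a lower nor an upper reading, contrary to the comparability of
$(R,Z)$ and $(X,Z_0)$. This proves (a).

\medskip
{\it STEP 2:} We claim that, in every product space,
\begin{equation}\label{key}
S(A)<S(B)\quad\Longrightarrow\quad A\sprec B .
\end{equation}
Write $A=(X_1,\dots,X_n,V)$ and $B=(Y_1,\dots,Y_n,W)$, where $V$ and $W$
collect the components, if any, in copies of the meter, scaled or not. By
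(a), the strict inequality survives when each $S(X_i)$ is replaced by a
sufficiently close upper reading $S(Z_i'')$ of $X_i$, and each $S(Y_i)$ by a
sufficiently close lower reading $S(Z_i')$ of $Y_i$. With boldface for
$n$-tuples, (N1) then gives $(\mathbf Z'',V)\sprec(\mathbf Z',W)$. Let
$\mathbf R$ and $\mathbf Z_0$ list the reference states of the $n$ systems.
By \eqref{lower}, \eqref{upper} and (A3),
\begin{equation}\label{chain}
(A,\mathbf Z_0)\ \prec\ (\mathbf R,\mathbf Z'',V)\ \sprec\
(\mathbf R,\mathbf Z',W)\ \prec\ (B,\mathbf Z_0).
\end{equation}
Removing $\mathbf Z_0$ proves \eqref{key}.

\medskip
{\it STEP 3:} If $S(A)>S(B)$, then \eqref{key} excludes $A\prec B$. If
$S(A)\leq S(B)$, then $S(A,\varepsilon P)<S(B,\varepsilon Q)$ for all
$\varepsilon>0$. Hence $(A,\varepsilon P)\prec(B,\varepsilon Q)$ by
\eqref{key}, and $A\prec B$ by (A6). This proves (b).

\medskip
{\it STEP 4:} Applying the monotone function $\tilde S(X)+S(Z)$ to
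\eqref{lower} and \eqref{upper}, we find
\[
S(Z')\ \leq\ \tilde S(X)-\tilde S(R)+S(Z_0)\ \leq\ S(Z'')
\]
for all lower and upper readings of $X$. By (a) the middle term is $S(X)$, so
$\tilde S-S$ is constant. The function obtained from another pair of
reference states is such an $\tilde S$, by (b) for that pair. Lastly, a
change $S\to aS+b$, $a>0$, on $\Gamma_0$ acts in the same way on all
readings, and hence on $S(X)$. This proves (c).
\end{proof}

\noindent{\bf Remarks.}

1. The reversible process on which the proof in \cite{LY14} is built is now a
corollary. By Step 1 there is a $Z_X\in\Gamma_0$ with $S(Z_X)=S(X)$. Also
$S(R)=S(Z_0)$, because $S(Z_0)$ is both a lower and an upper reading of $R$.
Thus (b), for the space $\Gamma\times\Gamma_0$, yields
\begin{equation}\label{rev}
(X,Z_0)\sima(R,Z_X).
\end{equation}

2. We have taken (A6), like the other axioms, to hold on all product spaces.
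The theorem remains true if (A6) is granted only for
$A,B\in\Gamma\times\Gamma_0$, for each system $\Gamma$ separately. Indeed,
Step 3 still proves (b) for these spaces, so \eqref{rev} holds and $S(X)$ is
itself a reading of both kinds. With these readings the chain \eqref{chain}
holds, with $\prec$ as its middle link, whenever $S(A)\leq S(B)$. This
replaces the use of (A6) on all other products.

\medskip
Because \eqref{rev} plays no part in Steps 1--4, they remain valid under
hypotheses too weak to imply it.

\begin{prop}\label{weak}
Replace (N2) by the condition that the closure of $S(\Gamma_0)$ is an
interval, and require (B2) only for the pairs $(R,Z)$, $(X,Z_0)$ of each
system.
\begin{itemize}
\item[(1)] All conclusions of Theorem \ref{main} still hold.
\item[(2)] If (A6) is dropped as well, then (a) and \eqref{key} still hold,
and so do (b) and (c) with `a monotone function' in place of `an entropy'.
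\end{itemize}
\end{prop}

\begin{proof}
PART (1). Conditions (N2) and (B2) enter only in Step 1. The numbers
$S_\pm(X)$ lie between two values of $S$ on $\Gamma_0$. If they differed, the
weaker condition would still provide a value $S(Z)$ strictly between them,
and only $(R,Z)$ and $(X,Z_0)$ have to be compared.

PART (2). Stability enters only in the second half of Step 3. The first half
shows that $S$ is monotone, and Step 4 uses no other part of (b) and only the
monotonicity of $\tilde S(X)+S(Z)$.
\end{proof}

In both cases \eqref{rev} can be false. For (1), take $\Gamma_0=\mathbb Q$
with $S(Z)=Z$, and $\Gamma=\mathbb R$. Give a state $X\in\Gamma$ the value
$X$ and a scaled meter state the value $\lambda S(Z)$, and order each product
space by the sum of the values. With $R=Z_0=0$ we get $S(X)=X$, but there is
no $Z_X$ for $X=\sqrt2$.

For (2), take $\Gamma_0=\mathbb R$ with $S(Z)=Z$, and $\Gamma=\mathbb R^2$.
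Give a scaled meter state the value $(\lambda S(Z),0)$, and compare sums
lexicographically. With $R=(0,0)$ and $Z_0=0$, every assumption of Theorem
\ref{main} other than (A6) holds, and $S$ is the first coordinate. The state
$X=(0,1)$ has no $Z_X$. Moreover $R\sprec X$ although $S(R)=S(X)$, so
stability cannot be omitted from the theorem.

\section{Conclusions}

The existence, additivity and uniqueness of the entropy defined by a meter
follow from two facts. Comparability leaves no gap between the lower and the
upper readings, and a strict inequality between sums of readings can be
transferred from the meter to the systems by the chain \eqref{chain}. Neither
fact involves an optimal reading or a reversible process. Stability is used
once, to show that states of equal entropy are accessible from each other,
and for a normal meter reversible measurement is then a consequence of the
theorem.

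\end{document}
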